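\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp stability of isometries on arbitrary sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every smooth sub-Riemannian manifold, a mapping that changes distances by at most $\eps$ lies within $O(\eps)$ of an isometry in a Riemannian metric. It therefore lies within $O(\eps^{1/s})$ in the Carnot--Carath\'eodory metric, where $s$ is the step. The mapping need not be continuous and the manifold need not be equiregular. If the rank is constant and the mapping is $(1+\eps)$-bi-Lipschitz, its horizontal differential is $O(\eps)$-close to that of the isometry in the exponential Orlicz norm. On a compact manifold the deviation in $L_p$ is also bounded by the $L_p$-norm of the strain. All orders are attained on Carnot groups.

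\vspace{0.4cm}\noindent\textbf{2020 Mathematics Subject Classification:} 53C17, 53C24, 35H20.

\vspace{0.2cm}\noindent\textbf{Keywords:} sub-Riemannian manifold, isometry, quasi-isometry, geometric rigidity, Korn's inequality
\end{abstract}

\section{Introduction}

The stability problem for isometries asks whether a mapping that almost preserves distances is close to one that preserves them, and at what rate. In Euclidean space the rate is linear. Hyers and Ulam \cite{HU} proved this for additive errors. John \cite{J1} and Reshetnyak \cite{Re} proved it for $(1+\eps)$-bi-Lipschitz mappings, in the uniform and in the Sobolev norm. John \cite{J2} also bounded the deviation in $L_p$ by the $L_p$-norm of the strain, provided the strain is uniformly small. Friesecke, James and M\"uller \cite{FJM} removed this proviso, and Conti, Dolzmann and M\"uller \cite{CDM} carried their theorem to compact Riemannian manifolds.

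In sub-Riemannian geometry, Arcozzi and Morbidelli \cite{AM} obtained a power rate on the first Heisenberg group. The sharp rates, $\sqrt\eps$ in the uniform norm and $\eps$ in the Sobolev norm, were found by Isangulova and Vodopyanov \cite{IV} on $\mathbb H^n$, $n>1$, and by Isangulova \cite{I} on $\mathbb H^1$. It is pointed out in \cite{I} that the problem makes sense on general manifolds. The known proofs, however, use translations, dilations and an explicit list of the isometries.

We prove the sharp estimates with none of this structure. A \emph{sub-Riemannian manifold} is a connected smooth $n$-manifold with smooth vector fields $X_1,\dots,X_m$ satisfying H\"ormander's condition. The rank and the growth vector may vary from point to point, and abnormal minimizers are allowed. We write $d$ for the Carnot--Carath\'eodory distance, $\rho$ for an auxiliary Riemannian distance and $\mu$ for a smooth positive measure. A \emph{local isometry} is a mapping that preserves $d$ in a neighbourhood of each point.

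\begin{theorem}\label{th:main}
Let $M$ and $N$ be sub-Riemannian manifolds of the same dimension. Let $U\subset M$ be a domain, let $K\subset U$ and $K'\subset N$ be compact, and let $r_*>0$. Suppose that brackets of length at most $s$ span $TN$ on $K'$. There are $\eps_0>0$ and $C$ with the following property. If $0\le\eps\le\eps_0$ and an arbitrary mapping $F\colon U\to K'$ satisfies
\begin{equation}\label{eq:add}
|d(F(x),F(y))-d(x,y)|\le\eps\qquad\text{whenever } d(x,y)<r_*,
\end{equation}
then there is a local isometry $\varphi$ from a neighbourhood of $K$ to $N$ with
\[
\sup_K\rho(F,\varphi)\le C\eps,\qquad \sup_K d(F,\varphi)\le C\eps^{1/s}.
\]
Moreover, $F=\varphi\circ G$ on $K$, where $\rho(G(x),x)\le C\eps$ and $d(G(x),G(y))=d(F(x),F(y))$ for $x,y\in K$ with $d(x,y)<1/C$.
\end{theorem}

If $M=N$ is compact, take $K=K'=U=M$. Then $\varphi$ is a surjective $1$-Lipschitz self-mapping of a compact metric space, hence an isometry. So every mapping $F\colon M\to M$ satisfies
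\[
\min_{\varphi\in\mathrm{Isom}(M)}\ \sup_M\rho(F,\varphi)\le C\sup_{x,y\in M}|d(F(x),F(y))-d(x,y)|.
\]

For the Sobolev estimates we assume that the horizontal distribution has constant rank. Its growth vector may still vary, as in the Martinet structure. For $G$ near the identity, $D_hG$ is the matrix of the horizontal differential in a local orthonormal frame, taken from a fixed finite atlas. A change of frame alters $|D_hG-I|$ by $O(\rho(G(x),x))$, which does not affect the statements.

\begin{theorem}\label{th:exp}
In the setting of Theorem~\ref{th:main}, let $M$ have constant rank. There are $\eps_0>0$ and $C$ such that if $0<\eps\le\eps_0$ and
\begin{equation}\label{eq:bilip}
(1+\eps)^{-1}d(x,y)\le d(F(x),F(y))\le(1+\eps)\,d(x,y)\quad\text{whenever } d(x,y)<r_*,
\end{equation}
then $F=\varphi\circ G$ as in Theorem~\ref{th:main}, and in addition
\[
\int_K\exp\Bigl(\frac{|D_hG-I|}{C\eps}\Bigr)\,d\mu\le C.
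\]
\end{theorem}

\begin{theorem}\label{th:Lp}
Let $M$ be compact and of constant rank, and let $1<p<\infty$. There are $\eps_0>0$ and $C$ such that every $(1+\eps_0)$-bi-Lipschitz mapping $F\colon M\to M$ can be written as $\varphi\circ G$, where $\varphi$ is an isometry and
\[
\|\rho(G,\id)\|_p+\|D_hG-I\|_p\le C\,\|(D_hF)^TD_hF-I\|_p.
\]
\end{theorem}

On Carnot groups, Theorem~\ref{th:main} yields a global theorem of Hyers--Ulam type. Denote by $x_{(k)}$ the $k$-th layer of exponential coordinates of $x$, and put $\|x\|=d(e,x)$.

\begin{corollary}
Let $\mathbb G$ be a Carnot group of step $s$. Suppose that $F\colon\mathbb G\to\mathbb G$ fixes $e$ and changes every distance by at most $\eps>0$. Then there is an isometric automorphism $\alpha$ such that, for all $x$ and $k$,
\[
|F(x)_{(k)}-\alpha(x)_{(k)}|\le C\eps(\eps+\|x\|)^{k-1},\qquad
d(F(x),\alpha(x))\le C\eps^{1/s}(\eps+\|x\|)^{1-1/s}.
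\]
The constant $C$ depends only on $\mathbb G$.
\end{corollary}

The estimates in Theorems~\ref{th:main} and \ref{th:exp} are interior ones, and the constants come from compactness arguments. We do not prove Theorem~\ref{th:Lp} for arbitrary Sobolev mappings.

The proof of Theorem~\ref{th:main} uses distances to $n$ points as coordinates. This device is classical in Riemannian geometry. Here it is made possible by Agrachev's theorem \cite{Ag}, which builds on work of Rifford and Tr\'elat \cite{RT}: the distance from any point is smooth on a dense open set. The coordinates place $F$ within $O(\eps)$ of a finite-dimensional family of smooth mappings. We then linearize modulo Killing fields, as is done in \cite{CDM}. Along the way we see that all sub-Riemannian isometries are smooth, which Capogna and Le~Donne \cite{CL} proved for equiregular manifolds.

Theorems~\ref{th:exp} and \ref{th:Lp} follow Reshetnyak's scheme of a coercive estimate combined with self-improving integrability, as do \cite{IV,I}. The coercive estimate is Korn's inequality for arbitrary H\"ormander fields (Lemma~\ref{lem:korn}). For Heisenberg groups see \cite{I2}.

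Section~2 collects the tools, and Section~3 proves Theorem~\ref{th:main}. Section~4 treats the Sobolev norms. Section~5 contains the proof of the Corollary and the example showing sharpness.

\section{Definitions and Auxiliary Results}

\subsection{Carnot--Carath\'eodory geometry}

We use the basic theory as presented in \cite{ABB}. The Hamiltonian is $H(\lambda)=\frac12\sum_i\langle\lambda,X_i\rangle^2$, and its flow defines the exponential mapping $\exp_x\colon T_x^*M\to M$. A diffeomorphism that preserves $H$ preserves the lengths of curves, so it is a local isometry. Locally $\rho\le Cd$ and $d\le C\rho^{1/s}$. Small closed balls are compact.

For small balls $B(x,r)$ with centres in a compact set, $\mu$ is doubling \cite{NSW} and the Poincar\'e inequality holds \cite{Je}. There are also \emph{scaling charts} \cite{NSW,St}. These are embeddings $\Phi=\Phi_{x,r}$ of the unit ball $\mathbb B\subset\mathbb R^n$ with the following properties, uniformly in $x$ and $r$:
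\begin{itemize}
\item[1)] $\Phi(0)=x$, $B(x,cr)\subset\Phi(\frac14\mathbb B)$ and $\Phi(\mathbb B)\subset B(x,r)$;
\item[2)] $\Phi^*\mu$ is comparable with $\mu(B(x,r))$ times Lebesgue measure;
\item[3)] the fields $Y_i=\Phi^*(rX_i)$ are bounded in every $C^k$, and their brackets of length at most $s$ span $\mathbb R^n$, with a lower bound on the largest determinant.
\end{itemize}
Thus any sequence of rescaled structures has a subsequence converging in $C^\infty$ to a H\"ormander system.

\subsection{Smooth pairs}

\begin{definition}
A pair $(x,y)$ of distinct points is \emph{smooth} if the following hold. The ball $\overline B(x,R)$ is compact for some $R>d(x,y)$. There is exactly one minimizing control $h\in L_2([0,1],\mathbb R^m)$ from $x$ to $y$, and the endpoint mapping is a submersion at $h$. Finally, $\exp_x$ is a local diffeomorphism at the initial covector $\lambda$ of this minimizer.
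\end{definition}

Agrachev's theorem (\cite{Ag}, \cite[Chapter 11]{ABB}) states that \emph{in every compact ball centred at $x$, the points $y$ for which $(x,y)$ is smooth form a dense open set}. We need the following standard complement.

\begin{lemma}\label{lem:pair}
Let $(x,y)$ be smooth. Let $X_i^k\to X_i$ in $C^\infty$ on compact sets, and let $d_k$ be the distance of the fields $X_i^k$. Then on a fixed neighbourhood of $(x,y)$ the functions $d$ and $d_k$, $k$ large, are smooth, and $d_k\to d$ in $C^\infty$.
\end{lemma}

\begin{proof}
Let $(x_k,y_k)\to(x,y)$. The endpoint mapping is a submersion at $h$, so small perturbations of $h$ join $x_k$ to $y_k$ for the fields $X^k_i$. Hence minimizing controls $h_k$ exist and $\limsup\|h_k\|\le\|h\|$. Every weak limit of $h_k$ is a minimizing control from $x$ to $y$. By uniqueness, $h_k\to h$ strongly.

The differentials of the endpoint mappings at $h_k$ therefore converge to a surjection. So $h_k$ is normal, and its initial covector $\lambda_k$ tends to $\lambda$. The mappings $(x',\lambda')\mapsto(x',\exp^k_{x'}\lambda')$ converge in $C^\infty$ to a local diffeomorphism at $(x,\lambda)$. Let $\Lambda_k$ be their local inverses. Then $\lambda_k=\Lambda_k(x_k,y_k)$. As the sequence $(x_k,y_k)$ was arbitrary, $\frac12d_k^2=H_k\circ\Lambda_k$ on a fixed neighbourhood of $(x,y)$. The constant sequence of fields gives the claim for $d$.
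\end{proof}

Put $S=\frac12d^2$. Near a smooth pair, let $\lambda(x,y)$ and $\lambda^1(x,y)$ be the initial and final covectors of the minimizer. Then
\begin{equation}\label{eq:S}
S=H(\lambda),\qquad\partial_xS=-\lambda,\qquad\partial_yS=\lambda^1,
\end{equation}
and $y\mapsto\lambda(x,y)$ is a local diffeomorphism onto an open subset of $T_x^*M$. Consequently, any open set of points forming smooth pairs with $x$ contains points $y_1,\dots,y_n$ for which the covectors $\lambda(x,y_i)$ form a basis. The functions $d(\cdot,y_i)$ are then coordinates near $x$. We call $y_1,\dots,y_n$ \emph{reference points} for $x$.

\subsection{Isometries}

\begin{lemma}\label{lem:coord}
Consider two $C^\infty$-convergent sequences of sub-Riemannian structures on $n$-manifolds, with distances $d_k\to d$ and $d'_k\to d'$. Suppose that near a point $x$ the mappings $G_k$ converge uniformly to $\phi$ and
\[
|d_k'(G_k(y),G_k(z))-d_k(y,z)|\le\eps_k\to0.
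\]
Then, near $x$, $\phi$ is a smooth diffeomorphism preserving the Hamiltonians, and $G_k=\Psi_k+O(\eps_k)$ with $\Psi_k\to\phi$ in $C^\infty$.
\end{lemma}

\begin{proof}
The distances are equicontinuous, and by Lemma~\ref{lem:pair} they converge on a dense set of nearby pairs. So they converge uniformly, and $\phi$ preserves distances near $x$. By invariance of domain, $\phi$ is a homeomorphism between open sets. Hence the points $y$ near $x$ for which both $(x,y)$ and $(\phi(x),\phi(y))$ are smooth form a dense open set. Choose $y_1,\dots,y_n$ in this set so that the $\phi(y_i)$ are reference points for $\phi(x)$.

Let $q_i$ be near $\phi(y_i)$ and $t_i$ near $d(x,y_i)$. By Lemma~\ref{lem:pair} and the implicit function theorem, the equations $d'_k(z',q_i)=t_i$ have a unique solution $z'=Z_k(t,q)$ near $\phi(x)$, and $Z_k\to Z$ in $C^\infty$. Therefore
\begin{equation}\label{eq:Z}
G_k(z)=Z_k\bigl((d_k(z,y_i))_i,\,(G_k(y_i))_i\bigr)+O(\eps_k)
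\end{equation}
uniformly for $z$ near $x$. The first term on the right is $\Psi_k(z)$. It converges in $C^\infty$ to $\phi$, so $\phi$ is smooth. The same argument applies to $\phi^{-1}$, and at every nearby point.

Differentiating $S'(\phi(x),\phi(y))=S(x,y)$ and using \eqref{eq:S}, we see that $\phi$ preserves the Hamiltonians on an open subset of $T_x^*M$. They are quadratic forms, so it preserves them on all of $T_x^*M$.
\end{proof}

Taking $G_k=\phi$, we see that every local isometry between manifolds of equal dimension is smooth.

\subsection{Killing fields}

A \emph{Killing field} is a smooth vector field whose local flow preserves $H$. For a vector field $u$ put $h_u(\lambda)=\langle\lambda,u\rangle$. A smooth field $u$ is Killing exactly when $\{H,h_u\}=0$.

\begin{lemma}\label{lem:killing}
{\rm(a)} Let $u$ be smooth. Suppose that each point $x_0$ belongs to a smooth pair $(x_0,y_0)$ near which
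\begin{equation}\label{eq:lin}
\partial_xS(x,y)\,u(x)+\partial_yS(x,y)\,u(y)=0.
\end{equation}
Then $u$ is a Killing field.

{\rm(b)} Let $u\in L_1$ on a compact manifold, and let $\{H,h_u\}=0$ in the sense of distributions. Then $u$ agrees almost everywhere with a Killing field.
\end{lemma}

\begin{proof}
(a) For small times the flow of $u$ preserves $S$ near $(x_0,y_0)$. As at the end of the previous proof, it preserves $H$ on $T^*_{x_0}M$.

(b) The function $h_u$ is invariant under the Hamiltonian flow almost everywhere. By \eqref{eq:S}, identity \eqref{eq:lin} then holds for almost all $(x,y)$ near any smooth pair. By Fubini's theorem we can choose reference points $y_i$ for a given $x_0$ so that \eqref{eq:lin} holds with $y=y_i$ for almost all $x$ near $x_0$. These $n$ linear equations express $u(x)$ as a smooth function of $x$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

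The bound on $d(F,\varphi)$ follows from the bound on $\rho(F,\varphi)$. Suppose that the rest of the theorem is false. Then there are mappings $F_k$ satisfying \eqref{eq:add} with $\eps_k\to0$ for which the conclusion fails with $C=k$. We pass to subsequences freely.

\subsection{Step 1: reduction to mappings near the identity}

The $F_k$ take values in $K'$ and are asymptotically equicontinuous. So they converge locally uniformly to a mapping $\phi$ that preserves distances less than $r_*$. By Lemma~\ref{lem:coord}, $\phi$ is a local diffeomorphism. On each compact subset of $U$, for large $k$, let $G_k(x)$ be the point near $x$ with $\phi(G_k(x))=F_k(x)$.

Let $R(x)$ be the supremum of the $t\le r_*$ for which $\overline B(x,t)$ is a compact subset of $U$. This function is positive and continuous. Call a pair $(x,y)$ \emph{close} if $d(x,y)<R(x)/8$. Call a sequence $G_k$ \emph{admissible with errors $\eps_k$} if, on each compact subset of $U$,
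\begin{itemize}
\item[1)] $G_k$ is defined for large $k$ and converges uniformly to the identity;
\item[2)] for large $k$ it changes the distance of each close pair by at most $\eps_k$.
\end{itemize}
Our sequence is admissible, since $d(G_k(x),G_k(y))=d(F_k(x),F_k(y))$ on close pairs.

\subsection{Step 2: finitely many points control the mapping}

For an admissible sequence, write $G_k(x)=\Exp_xu_k(x)$, where $\Exp$ is the Riemannian exponential mapping. Let $x\in U$, and let $y_1,\dots,y_n$ be reference points for $x$ with each pair $(x,y_i)$ close. Formula \eqref{eq:Z} holds with $\phi=\id$ and with $Z_k=Z$, $d_k=d$. Its Taylor expansion in the variables $G_k(y_i)$ gives
\begin{equation}\label{eq:L}
u_k(z)=\sum_iL_i(z)\,u_k(y_i)+O\Bigl(\eps_k+\sum_i|u_k(y_i)|^2\Bigr)
\end{equation}
uniformly for $z$ near $x$. Here $L_i(z)\colon T_{y_i}M\to T_zM$ are linear mappings depending smoothly on $z$.

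Fix such a set $P$ of reference points for one point of $U$, and put $\delta_k=\max_P|u_k|$. We claim that on every compact subset of $U$
\begin{equation}\label{eq:prop}
|u_k|=O(\eps_k+\delta_k).
\end{equation}
Let $\Omega$ be the set of points near which \eqref{eq:prop} holds. It is open, and it is nonempty by \eqref{eq:L}. If $x\in U\cap\overline\Omega$, Agrachev's theorem lets us choose the reference points for $x$ inside $\Omega$. Then \eqref{eq:L} shows that $x\in\Omega$. Hence $\Omega=U$.

\subsection{Step 3: normalization}

Let $\mathfrak k$ be the space of Killing fields on $U$, and denote by $e^w$ the time-one mapping of $w\in\mathfrak k$. The sequence $e^{w/k}$ is admissible with errors $0$. If $w$ vanishes on $P$, then \eqref{eq:prop} shows that $w=0$. So the restriction mapping $\mathfrak k\to\bigoplus_{y\in P}T_yM$ is injective, and $\mathfrak k$ is finite-dimensional. Let $\Pi$ be a linear left inverse of the restriction.

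By the implicit function theorem there are $w_k\in\mathfrak k$, $w_k\to0$, with
\[
\Pi\Bigl(\bigl(\Exp_y^{-1}(e^{-w_k}G_k(y))\bigr)_{y\in P}\Bigr)=0.
\]
Replace $G_k$ by $e^{-w_k}\circ G_k$. This does not change the distances between images of close pairs, so the new sequence is admissible with the same errors. Now
\[
F_k=\varphi_k\circ G_k,\qquad \varphi_k=\phi\circ e^{w_k},\qquad \Pi(u_k|_P)=0.
\]

\subsection{Step 4: linearization}

Suppose that $\delta_k>0$ and $\eps_k/\delta_k\to0$ along a subsequence. By \eqref{eq:prop}, the fields $u_k/\delta_k$ are locally bounded. Cover $U$ by countably many neighbourhoods on which \eqref{eq:L} holds, and arrange that $u_k/\delta_k$ converges at all their reference points. Then \eqref{eq:L} shows that $u_k/\delta_k$ converges locally uniformly to a smooth field $u$, and $\max_P|u|=1$.

Near a close smooth pair we have $S(G_k(x),G_k(y))-S(x,y)=O(\eps_k)$. Dividing by $\delta_k$ gives \eqref{eq:lin} in the limit. By Lemma~\ref{lem:killing}, $u\in\mathfrak k$. But then $u=\Pi(u|_P)=0$, a contradiction.

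Hence $\delta_k=O(\eps_k)$. By \eqref{eq:prop}, $\rho(G_k,\id)=O(\eps_k)$ on $K$. The local isometries $\varphi_k$ are uniformly Lipschitz for $\rho$ near $K$, so $\rho(F_k,\varphi_k)=O(\eps_k)$ on $K$. All conclusions of the theorem thus hold for $F_k$ with a fixed constant. This contradicts the choice of $F_k$. \qed

\section{Rigidity in the Sobolev norm}

We work in a coordinate chart with an orthonormal horizontal frame $X_1,\dots,X_m$ whose brackets of length at most $s$ span. We take $\mu$ to be Lebesgue measure. All balls are small and centred in a fixed compact subset of the chart. For $w$ with values in $\mathbb R^m$, let $\nabla w$ be the matrix with entries $(\nabla w)_{ji}=X_iw_j$, and put
\[
Qw=\nabla w+(\nabla w)^T.
\]
Matrices carry the Euclidean norm, and ``Lipschitz'' refers to $d$. We denote by $g_B$ the mean of $g$ over $B$, and set
\[
\|g\|_B=\bigl((|g|^2)_B\bigr)^{1/2},\qquad\osc(g,B)=\|g-g_B\|_B.
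\]

\subsection{Coercive estimate}

For a word $J=(j_1,\dots,j_l)$ put $X^J=X_{j_1}\cdots X_{j_l}$ and $|J|=l$.

\begin{lemma}\label{lem:type}
For all large $T$, depending only on $m$ and $s$, and all words $I$ of length $T$,
\begin{equation}\label{eq:type}
X^Iw=\sum_{|J|=T-1}c_{IJ}X^JQw+\sum_{|J|<T}b_{IJ}X^Jw .
\end{equation}
Here $c_{IJ}$ and $b_{IJ}$ are linear mappings, the former constant and the latter smooth. This holds for any H\"ormander system of step $s$, and the bounds on $b_{IJ}$ are uniform over the systems in scaling charts and their limits.
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be the complex free nilpotent Lie algebra of step $s$ on $X_1,\dots,X_m$. Let $\mathcal M$ be the graded $\mathfrak f$-module with generators $e_1,\dots,e_m$ and relations $X_ie_j+X_je_i=0$. We show that $\dim\mathcal M<\infty$.

Choose graded ideals $0=\mathfrak i_0\subset\dots\subset\mathfrak i_q=[\mathfrak f,\mathfrak f]$ with $[\mathfrak f,\mathfrak i_l]\subset\mathfrak i_{l-1}$ and $\mathfrak i_l=\mathfrak i_{l-1}\oplus\mathbb CZ_l$, where $Z_l$ is homogeneous. Put $\mathcal M_l=\mathcal M/\mathfrak i_l\mathcal M$. In $\mathcal M_q$ the element $X_aX_be_c$ is symmetric in $a,b$ and antisymmetric in $b,c$, so it vanishes. Thus $\mathcal M_q$ is finite-dimensional.

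Suppose that $\mathcal M_l$ is finite-dimensional. The element $Z=Z_l$ acts on $\mathcal M_{l-1}$ as a module endomorphism of positive degree, with cokernel $\mathcal M_l$. Hence $\mathcal M_{l-1}$ is finitely generated over $\mathbb C[Z]$. On the finite-dimensional $\mathfrak f$-module $\mathcal M_{l-1}/(Z-1)\mathcal M_{l-1}$, the element $Z$ acts as the identity. It also has trace zero, because $Z\in[\mathfrak f,\mathfrak f]$. So this module is zero. Therefore $\mathcal M_{l-1}$ is a torsion $\mathbb C[Z]$-module and is finite-dimensional. By induction, so is $\mathcal M$.

It follows that $X^Ie_j=0$ in $\mathcal M$ for large $|I|=T$. Lift this to the free associative algebra and take real parts. We get $X^Iw=\sum c_{IJ}X^JQw$ up to terms of length $T$ that contain a bracket of length $s+1$. For the actual fields, such a bracket is a smooth combination of shorter ones. This gives \eqref{eq:type}.
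\end{proof}

\begin{lemma}[Korn's inequality]\label{lem:korn}
Let $1<p<\infty$, and let $W$ be a relatively compact open subset of the chart. For Lipschitz $w$ with compact support in $W$,
\[
\|\nabla w\|_p\le C(\|Qw\|_p+\|w\|_p).
\]
\end{lemma}

\begin{proof}
We use duality, as in Ne\v cas's proof of the Euclidean inequality. By Friedrichs' approximation we may take $w$ smooth. Let $\mathcal L=1+\sum X_i^*X_i$, with Dirichlet conditions on a bounded neighbourhood of $\overline W$. Its inverse is a contraction in every $L_q$.

Fix $k$ so that Lemma~\ref{lem:type} applies with $T=2k+1$. For $\chi\in C_c^\infty(W)$, the function $\psi=\mathcal L^{-k}\chi$ is smooth. The interior estimate of Rothschild and Stein \cite[Theorems 16 and 18]{RS} says that inverting $\mathcal L$ gains two horizontal derivatives in $L_{p'}$. Applied $k$ times, it gives
\[
\sum_{|J|\le2k}\|X^J\psi\|_{L_{p'}(W)}\le C\|\chi\|_{p'}.
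\]
Now $\int\chi\,X_iw_j=\int\psi\,\mathcal L^kX_iw_j$. By \eqref{eq:type}, $\mathcal L^kX_iw_j$ is a smooth combination of horizontal derivatives of $Qw$ and $w$ of order at most $2k$. Move these derivatives onto $\psi$. The integral is then at most $C(\|Qw\|_p+\|w\|_p)\|\chi\|_{p'}$.
\end{proof}

With a Lipschitz cutoff we obtain, for every ball $B$ of radius $r$,
\begin{equation}\label{eq:korn}
\|\nabla w\|_B\le C\bigl(\|Qw\|_{2B}+r^{-1}\|w\|_{2B}\bigr).
\end{equation}

\begin{lemma}\label{lem:decay}
There is $C_1$ such that for each small $\theta>0$ there is $C_\theta$ with
\[
\osc(\nabla w,\theta B)\le C_1\theta\,\|\nabla w\|_B+C_\theta\|Qw\|_B
\]
for all balls $B$ and all Lipschitz $w$.
\end{lemma}

\begin{proof}
Otherwise, for some $\theta$, there are balls $B_k=B(x_k,r_k)$ and mappings $w_k$ of mean zero on $B_k$ with
\[
\|\nabla w_k\|_{B_k}=1,\qquad\|Qw_k\|_{B_k}\to0,\qquad\osc(\nabla w_k,\theta B_k)>C_1\theta.
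\]
Let $\Phi_k$ be the scaling charts of $B_k$. Along a subsequence the rescaled fields converge to fields $Y_i$. By the Poincar\'e inequality on $B_k$ and its subballs, we may also assume that $r_k^{-1}w_k\circ\Phi_k\to v$ in $L_{2,\mathrm{loc}}(\mathbb B)$, with $\|v\|_2\le C$. The limit satisfies $Qv=0$ for the fields $Y_i$.

By \eqref{eq:type}, the distribution $V=(Y^Jv)_{|J|<T}$ solves a closed linear system $Y_iV=M_iV$. Taking brackets, we get a system $\partial_lV=M'_lV$ with uniformly smooth coefficients. So $v$ is smooth, and $\|v\|_{C^{T+1}(\frac12\mathbb B)}\le C|V(0)|$ by Gronwall's inequality. Interpolation between $C^{T+1}$ and $L_2$ gives $|V(0)|\le C\|v\|_2$. Hence $|Y_iY_jv|\le C$ on $\frac12\mathbb B$, with $C$ independent of $\theta$ and of the sequence.

Apply \eqref{eq:korn} to $w_k-r_kv\circ\Phi_k^{-1}$ on $\theta B_k$. The right side tends to zero. So $\osc(\nabla w_k,\theta B_k)\le C\theta+o(1)$, a contradiction if $C_1>C$.
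\end{proof}

\subsection{Mappings with small oscillation}

Let $G$ satisfy \eqref{eq:bilip} on nearby pairs, and let
\begin{equation}\label{eq:near}
|G-\id|\le C\eps.
\end{equation}
Write $A=D_hG$, so that $X_iG=\sum_jA_{ji}X_j(G)$ almost everywhere. For $\xi\in\mathbb R^m$, the integral curves of $\sum\xi_iX_i$ have metric speed $|\xi|$. The images of almost all of them have speed $|A\xi|$ almost everywhere. Hence
\begin{equation}\label{eq:strain}
|A^TA-I|\le C\eps\qquad\text{almost everywhere.}
\end{equation}

For a point $x$, let $\ell_x$ be an affine $\mathbb R^m$-valued function of the coordinates with $\ell_x(x)=0$ and $\nabla\ell_x(x)=I$. We choose these functions with uniformly bounded coefficients. Given $R\in O(m)$, put $w=R^T\ell_x\circ G-\ell_x$. We have $\nabla w=R^T\nabla\ell_x(G)A-\nabla\ell_x$, and $\nabla\ell_x=I+O(r)$ on $B(x,r)$. So on this ball
\begin{equation}\label{eq:w}
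\begin{aligned}
|\nabla w-(R^TA-I)|&\le C\bigl(\eps+r|A-R|+r|R-I|\bigr),\\
|Qw|&\le C\bigl(\eps+r|A-R|+r|R-I|+|A-R|^2\bigr).
\end{aligned}
\end{equation}
The second line follows from the first and \eqref{eq:strain}.

Next, $|A-R|^2=|A|^2-m-2\langle A-R,R\rangle$. Integrate this against a cutoff function. If $B$ has radius $r$, and a Lipschitz mapping $g$ satisfies $|\nabla g-(A-R)|\le\kappa$ on $2B$, we obtain
\begin{equation}\label{eq:cacc}
\|A-R\|_B^2\le C\bigl(\eps+\kappa+r^{-1}\sup_{2B}|g|\bigr).
\end{equation}
Taking $R=I$ and $g=\ell_x\circ G-\ell_x$ gives
\begin{equation}\label{eq:crude}
\|A-I\|_B^2\le C(r+\eps/r).
\end{equation}

\begin{lemma}\label{lem:small}
For each $\eta>0$, if $\eps$ and the radius of $B$ are small enough, then $\osc(A,B)\le\eta$.
\end{lemma}

\begin{proof}
Take sequences $G_k$ and $B_k=B(x_k,r_k)$ with $\eps_k\to0$ and $r_k\to0$. We show that the oscillation tends to zero along a subsequence. Put $\theta_k=\max(\eps_k,r_k)^{1/2}$ and $t_k=r_k/\theta_k\to0$. Let $\Phi_k$ and $\Phi'_k$ be the scaling charts of radius $t_k$ at $x_k$ and at $G_k(x_k)$.

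Along a subsequence, the rescaled fields converge to systems $Y_i$ and $Y'_i$, and the mappings $\widetilde G_k=(\Phi'_k)^{-1}\circ G_k\circ\Phi_k$ converge uniformly near $0$ to some $\phi$. By Lemma~\ref{lem:coord},
\[
\widetilde G_k=\Psi_k+O(\eps_k)\quad\text{near }0,\qquad\Psi_k\to\phi\quad\text{in }C^\infty,
\]
and $\phi$ preserves the Hamiltonians.

The functions $l_k=t_k^{-1}\ell_{G_k(x_k)}\circ\Phi'_k$ have bounded derivatives of every order along the rescaled fields. So we may assume that they converge in $C^\infty$ to a function $l$, and $Y'_il_j=\delta_{ij}$. Since $\phi$ preserves the Hamiltonians, the matrix $R$ with entries $R_{ji}=Y_i(l_j\circ\phi)(0)$ is orthogonal. Put
\[
g_k=t_k\,(l_k\circ\widetilde G_k-l_k\circ\Psi_k)\circ\Phi_k^{-1}.
\]
As $\theta_k\to0$, we have $\nabla g_k=D_hG_k-R+o(1)$ uniformly on $2B_k$. Also $|g_k|\le C\eps_kt_k=o(r_k)$ there. By \eqref{eq:cacc}, $\|D_hG_k-R\|_{B_k}\to0$.
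\end{proof}

\begin{lemma}\label{lem:rev}
Given $p\ge1$, $C_0$ and $\delta>0$, there is $\eta>0$ with the following property. Let $B$ have radius $r$. Suppose that $|g|\le C_0$ on $2B$, that $\|g\|_{2B}\le\eta$, and that $\osc(g,B(x,t))\le\eta$ for all $x\in B$ and $t\le r$. Then
\[
\int_B|g|^{2p}\le\delta^p\int_{2B}|g|^p.
\]
\end{lemma}

\begin{proof}
Fix $\tau>0$, and let $x\in B$ be a Lebesgue point with $|g(x)|>2\tau$. Consider the radii $t\le r$ for which the mean of $|g|$ over $B(x,t)$ exceeds $\tau$. If $\eta$ is small compared with $\tau$, they are all less than $r/10$. Choose one that is larger than half their supremum, and call the ball $B_x$. The mean of $|g|$ over $5B_x$ is at most $\tau$. By Chebyshev's inequality and doubling,
\[
\mu\bigl(5B_x\cap\{|g|>2\tau\}\bigr)\le\frac\eta\tau\,\mu(5B_x)\le C\eta\,\tau^{-1-p}\int_{B_x}|g|^p.
\]
The Vitali covering lemma now gives
\[
\int_B|g|^{2p}\le\bigl((2\tau)^p+CC_0^{2p}\eta\,\tau^{-1-p}\bigr)\int_{2B}|g|^p.
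\]
Choose first $\tau$ and then $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:exp}}

Condition \eqref{eq:bilip} implies \eqref{eq:add} with $r_*\eps$ in place of $\eps$. Apply Theorem~\ref{th:main} to a compact neighbourhood of $K$. The resulting $G$ satisfies \eqref{eq:near} and is $(1+\eps)$-bi-Lipschitz on nearby pairs. It suffices to prove the estimate in one chart.

We choose constants in the following order: a small $\theta$; a small $\delta$; the number $\eta$ given by Lemma~\ref{lem:rev} for $p=2$; a small radius $r_0$ and a large $\Lambda$; and finally $\eps_0$. By Lemma~\ref{lem:small} and \eqref{eq:crude}, we can then apply Lemma~\ref{lem:rev} in two cases. The first is $g=A-I$ on balls of radius between $\Lambda\eps$ and $r_0$. The second is $g=A-R$ on $\frac12B$, where $B$ has radius at most $r_0$ and $R$ is an orthogonal matrix nearest to $A_B$. Indeed, by \eqref{eq:strain},
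\begin{equation}\label{eq:R}
\|A-R\|_B\le2\osc(A,B)+C\eps.
\end{equation}

\medskip\noindent\emph{The largest scale.}
Put $a=A-I$, and let $B=B(x,r)$ with $\Lambda\eps\le r\le r_0/8$. Apply \eqref{eq:korn} to $w=\ell_x\circ G-\ell_x$, which satisfies $|w|\le C\eps$. By \eqref{eq:w} and Lemma~\ref{lem:rev},
\[
\|a\|_B\le C\eps/r+C(r_0+\delta)\|a\|_{4B}.
\]
Since $a$ is bounded, it follows that for all $r\le r_0/8$, including $r<\Lambda\eps$,
\begin{equation}\label{eq:abs}
r^2\int_B|a|^2\le C\Lambda^2\eps^2+C(r_0+\delta)^2\,r^2\int_{4B}|a|^2.
\end{equation}
Fix $x_0$. Let $\Sigma$ be the supremum of $r^2\int_{B(x,r)}|a|^2$ over the balls with $d(x,x_0)+8r\le r_0$. It is finite. Cover such a ball by a bounded number of balls $B(y,r/8)$ with $y\in B(x,r)$. The balls $B(y,r/2)$ are again among those in the supremum. So \eqref{eq:abs} gives $\Sigma\le C\Lambda^2\eps^2+C(r_0+\delta)^2\Sigma$, and hence $\Sigma\le C\Lambda^2\eps^2$. With $r_1=r_0/8$ we have proved that
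\begin{equation}\label{eq:base}
\|A-I\|_{B(x,r_1)}\le C_2\eps\qquad\text{for all }x,
\end{equation}
where $C_2$ may depend on $r_0$ and $\Lambda$.

\medskip\noindent\emph{Smaller scales.}
Fix $x$, and put
\[
B_j=B(x,\theta^jr_1),\qquad O_j=\osc(A,B_j),\qquad m_j=|A_{B_j}-I|.
\]
Let $R$ be an orthogonal matrix nearest to $A_{B_j}$. Then $|R-I|\le m_j+O_j+C\eps$. Apply Lemma~\ref{lem:decay} to $w=R^T\ell_x\circ G-\ell_x$ on $\frac12B_j$, with $2\theta$ in place of $\theta$. Using \eqref{eq:w}, \eqref{eq:R} and Lemma~\ref{lem:rev}, we obtain
\[
O_{j+1}\le C\theta\,O_j+C'_\theta\bigl((\delta+r_1)O_j+\theta^jr_1m_j+\eps\bigr),
\]
where $C$ does not depend on $\theta$. With our order of choices this gives
\[
O_{j+1}\le\tfrac12O_j+C'_\theta\,\theta^jr_1m_j+C'_\theta\,\eps,\qquad m_{j+1}\le m_j+C''_\theta\,O_j,
\]
with $C''_\theta\ge1$.

Take $r_0$ so small that $C'_\theta C''_\theta\,r_1\theta^j(j+1)\le\frac14$ for all $j$, and put $C_3=\max(C_2,4C'_\theta)$. Starting from \eqref{eq:base}, induction gives $O_j\le C_3\eps$ and $m_j\le C''_\theta C_3\,\eps\,(j+1)$. By doubling,
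\begin{equation}\label{eq:bmo}
\osc(A,B(x,r))\le C\eps\qquad\text{for all }x\text{ and all }r\le r_1.
\end{equation}
The theorem follows from \eqref{eq:base}, \eqref{eq:bmo} and the John--Nirenberg inequality for doubling measures \cite{Bu}. \qed

\subsection{Proof of Theorem \ref{th:Lp}}

Suppose that the theorem fails with $C=k$ for $(1+\eps_k)$-bi-Lipschitz mappings $F_k$, where $\eps_k\to0$. By Theorem~\ref{th:main}, after composition with isometries we obtain mappings $G_k=\Exp u_k$ satisfying \eqref{eq:near}. The Killing fields on $M$ form a finite-dimensional space $\mathfrak k$. As in Step~3, a further composition with $e^{-w_k}$, where $|w_k|=O(\eps_k)$, makes $u_k$ orthogonal to $\mathfrak k$ in $L_2$.

Put $a_k=D_hG_k-I$ and $e_k=|(D_hF_k)^TD_hF_k-I|$. The strain is unchanged by isometries, so
\begin{equation}\label{eq:sym}
|a_k+a_k^T|\le e_k+|a_k|^2.
\end{equation}
By \eqref{eq:base}, \eqref{eq:bmo} and Lemma~\ref{lem:rev},
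\begin{equation}\label{eq:quad}
\bigl\||a_k|^2\bigr\|_p=o(\|a_k\|_p).
\end{equation}
In a chart, $v_k=G_k-\id$ equals $u_k+O(|u_k|^2)$, and
\begin{equation}\label{eq:v}
X_iv_k=\sum_j(a_k)_{ji}X_j(G_k)+X_i(G_k)-X_i.
\end{equation}
Choose smooth $1$-forms $\vartheta_j$ with $\vartheta_j(X_i)=\delta_{ij}$. The mapping $w=(\vartheta_j(v_k))_j$ satisfies $\nabla w=a_k+O(|u_k|)$. Apply Lemma~\ref{lem:korn} to it with a partition of unity. By \eqref{eq:sym} and \eqref{eq:quad}, for large $k$,
\[
\|a_k\|_p\le C(\|e_k\|_p+\|u_k\|_p).
\]
By the choice of $F_k$, it follows that $\|e_k\|_p=o(\delta_k)$, where now $\delta_k=\|u_k\|_p$.

By \eqref{eq:v}, the horizontal derivatives of $v_k/\delta_k$ are bounded in $L_p$. By the Poincar\'e inequality and doubling, along a subsequence $u_k/\delta_k\to u$ strongly and $a_k/\delta_k\to a$ weakly in $L_p$. The limit satisfies $\|u\|_p=1$ and $u\perp\mathfrak k$. From \eqref{eq:sym}, \eqref{eq:quad} and \eqref{eq:v},
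\[
a+a^T=0,\qquad[X_i,u]=\sum_ja_{ji}X_j.
\]
Hence $\{H,h_u\}=\sum_{i,j}a_{ji}h_{X_i}h_{X_j}=0$. By Lemma~\ref{lem:killing}, $u\in\mathfrak k$. So $u=0$, a contradiction. \qed

\section{Carnot groups and sharpness}

Let $\delta_t$ denote the dilations of $\mathbb G$. Le~Donne and Ottazzi \cite{LO} proved that an isometry between connected open subsets of $\mathbb G$ is the composition of a left translation and an isometric automorphism. Such automorphisms are linear in exponential coordinates and commute with dilations.

\begin{proof}[Proof of the Corollary]
For $R\ge\eps/\eps_0$, apply Theorem~\ref{th:main} to $F_R=\delta_{1/R}\circ F\circ\delta_R$, with $K=\overline B(e,1)$ and $U=B(e,2)$. The additive error of $F_R$ is $\eps/R$. Since $F_R(e)=e$, the translation part of the resulting isometry is $O(\eps/R)$. So there is an isometric automorphism $\alpha_R$ with $|F_R-\alpha_R|\le C\eps/R$ on $K$.

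Comparing the scales $R$ and $2R$ gives $|\alpha_R-\alpha_{2R}|\le C\eps/R$. Therefore $\alpha_R$ converges to some $\alpha$ along a dyadic sequence, and $|F_R-\alpha|\le C\eps/R$ on $K$ for each $R$ in this sequence. Choose such an $R\ge\|x\|$ comparable with $\eps+\|x\|$ and scale back. This gives both inequalities.
\end{proof}

The example used in \cite{I} works on every Carnot group. The dilation $F=\delta_{1+\eps}$ satisfies \eqref{eq:bilip}, and $|D_hF-R|\ge\eps$ for every orthogonal matrix $R$. Let $\varphi(x)=g\,\alpha(x)$ be any isometry, and let $z\ne e$ lie in the last layer. Then $d(F(e),\varphi(e))=\|g\|$, and
\[
F(z)^{-1}\varphi(z)=g\cdot\bigl(\alpha z-(1+\eps)^sz\bigr).
\]
Since $\|\alpha z\|=\|z\|$, the last factor has Euclidean length at least $c\eps$. Hence, at one of the points $e$ and $z$, we have $\rho(F,\varphi)\ge c\eps$ and $d(F,\varphi)\ge c\eps^{1/s}$. None of the orders in Theorems~\ref{th:main}--\ref{th:Lp} can be improved.

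\end{document}
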